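\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\T{\mathbb T}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\PP{\mathcal P}
\def\cc{{\sf c}}
\def\vp{\varphi}
\def\bl{{\boldsymbol\lambda}}
\def\bm{{\boldsymbol\mu}}

\begin{document}

\title{Inhomogeneous spin $q$-Whittaker functions for representations of $U_q(\mathfrak{gl}_\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inhomogeneous spin $q$-Whittaker polynomials of Borodin and Korotkikh come from one particular module over a form of $U_q(\mathfrak{gl}_\infty)$. We extend their symmetry and both of their skew Cauchy identities to all suitably graded modules, and show that these identities in turn force the relations of the quantum group. As applications we obtain a $t$-deformation indexed by plane partitions, whose Cauchy kernel deforms Macdonald's, and dual polynomial bases of any rank.
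\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background} Spin $q$-Whittaker polynomials were introduced by Borodin-Wheeler \cite{BW17} as a deformation of the $t=0$ Macdonald polynomials \cite{Mac95}; a variant is due to Mucciconi-Petrov \cite{MP20}. Borodin-Korotkikh \cite{BK21} found a version with two sequences of parameters, which we write as $a_j=s_j\xi_j$ and $b_j=s_j/\xi_j$. They proved symmetry, a dual skew Cauchy identity, and a skew Cauchy identity under the restriction $b_j=1$. Korotkikh \cite{Kor22} removed this restriction using intertwiners of $U_q'(\widehat{\mathfrak{sl}}_2)$, and found a vanishing property. Torus orthogonality was proved by Mucciconi \cite{Muc25}, and Littlewood identities by Gavrilova-Korotkikh \cite{GK26}.

These results concern a single family, indexed by partitions. In higher rank, the local equations for colored $q$-Hahn weights are known \cite{BK21,Kor21,Kor22}. There are also Cauchy identities for LLT polynomials and for fermionic vertex models with row and column parameters, see Lam \cite{Lam05} and Aggarwal-Borodin-Wheeler \cite{ABW21}. The range of models that admit the deformed Yang-Baxter equations of \cite{BK21} was left open in that work.

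Our starting point is that a row operator of \cite{BK21} splits into a scalar factor, which carries all the parameters, and a parameter-free operator. We determine all the ways of replacing the second ingredient that keep symmetry and the Cauchy identity.

\subsection*{Main results.} Let $M$ be a graded module over $U_q(\mathfrak{gl}_\infty)$ in the sense of Section \ref{modules}, with a homogeneous basis $\{|\lambda\rangle\}$. Part of the data is a sequence $(t_j)_{j\in\Z}$, which plays the role of a highest weight. We define functions $\F_{\lambda/\mu}$ and $\F^*_{\lambda/\mu}$ depending on two arbitrary sequences $a=(a_j)_{j\in\Z}$, $b=(b_j)_{j\in\Z}$. Set $(\tau a)_j=a_{j+1}$ and
\begin{equation}\label{kernel}
H_t(x,y;\alpha,\beta)=\frac{(t\beta x;q)_\infty(t\alpha y;q)_\infty}{(txy;q)_\infty(t\alpha\beta;q)_\infty},\qquad
\Pi(x,y\mid a,b)=\prod_{j\in\Z}\frac{H_{t_j}(x,y;a_j,b_j)}{H_{t_{j-1}}(x,y;a_j,b_j)}.
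\end{equation}
We prove the following.
\begin{itemize}
\item For every $M$ the functions are symmetric, and with $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_m)$,
\begin{multline}\label{cauchy}
\sum_\lambda\F^*_{\lambda/\nu}(y\mid a,b)\,\F_{\lambda/\mu}(x\mid a,b)\\
=\prod_{i=1}^n\prod_{k=1}^m\Pi(x_i,y_k\mid\tau^{i-1}a,\tau^{k-1}b)\sum_\lambda\F_{\nu/\lambda}(x\mid a,\tau^mb)\,\F^*_{\mu/\lambda}(y\mid\tau^na,b).
\end{multline}
There is also a dual identity, with explicit analogues of the spin Hall-Littlewood functions (Theorem \ref{main}). The Cauchy identities of \cite{BK21,Kor22} are the case of one module $\PP$, which has $t_j=0$ for $j\le0$ and $t_j=1$ for $j\ge1$.

\item The hypothesis cannot be weakened. Any row operators with the same scalar factors that satisfy symmetry and \eqref{cauchy} come from a module (Theorem \ref{converse}).

\item There is a family indexed by plane partitions $\pi$, with a free parameter $t$ and fully factorized branching coefficients and weights $\psi_\pi$, such that
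\begin{equation}\label{tcauchy}
\sum_\pi\psi_\pi(a,b)\,\F_\pi(x\mid a,b)\,\F_\pi(y\mid b,a)
=\prod_{i=1}^n\prod_{k=1}^m\frac{(tx_iy_k;q)_\infty(b_kx_i;q)_\infty(a_iy_k;q)_\infty(ta_ib_k;q)_\infty}{(x_iy_k;q)_\infty(tb_kx_i;q)_\infty(ta_iy_k;q)_\infty(a_ib_k;q)_\infty}.
\end{equation}
At $a=b=0$ the right-hand side is Macdonald's kernel. At $t=0$ the identity reduces term by term to that of \cite{Kor22} (Theorem \ref{plane}).

\item For every rank $r$, the colored $q$-Hahn model produces two bases of the polynomials that are symmetric in each of $r$ groups of $n$ variables. They satisfy a Cauchy identity and vanishing properties (Theorem \ref{colored}).
\end{itemize}
All identities are proved for formal power series. The functions in \eqref{tcauchy} are not Macdonald polynomials: at $a=b=0$ they are too numerous to be linearly independent. We do not extend the integral representation of \cite{BK21} or the orthogonality of \cite{Muc25}.

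\subsection*{Two commuting symmetric groups} We give each column two labels, and attach a ratio of $q$-exponentials to each exchange of adjacent labels of the same kind. The key fact is that the product along a sequence of exchanges depends only on the resulting pair of permutations (Theorem \ref{YB}). Exchanging the two parameters of a column separately is an idea of Derkachov \cite{Der05}, used for $q$-Hahn weights in \cite{Kor22}. Building symmetric functions from exponential solutions of the Yang-Baxter equation goes back to Fomin-Kirillov \cite{FK96}. In contrast with \cite{Kor22}, our quantum group moves paths between columns. This lets one computation serve for all modules.

\subsection*{Layout of the paper.} Section \ref{prelim} describes the modules, and Section \ref{YBsect} proves the local equations. Section \ref{rows} treats the row operators and the converse. The general Cauchy identities are deduced in Section \ref{functions}. Sections \ref{planesect} and \ref{colsect} contain the two applications.

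\subsection*{Notation.} The parameter $q$ is an indeterminate, and the ground field contains $\mathbb Q(q)$. We write
$\vp(z)=(z;q)_\infty=\sum_{k\ge0}(-1)^kq^{\binom k2}z^k/(q;q)_k$, and $(z;q)_k=\vp(z)/\vp(q^kz)$ for all $k\in\Z$. A \emph{degree} is a finitely supported sequence $d=(d_j)_{j\in\Z}$ of nonnegative integers. We set $|d|=\sum_jd_j$ and denote the unit sequences by $\delta_j$.

\section{Preliminaries on modules and $q$-exponentials}\label{prelim}

\subsection{Modules.}\label{modules} A \emph{weighted space} is a vector space $M=\bigoplus_dM_d$ graded by degrees, together with scalars $(t_j)_{j\in\Z}$. We require that $M_{\le k}=\bigoplus_{|d|\le k}M_d$ is finite-dimensional for each $k$, and that $t_j=t_{j-1}$ for all but finitely many $j$. Zero values of $t_j$ are allowed. Let $K_j$ act on $M_d$ by $t_jq^{d_j-d_{j+1}}$. Any operators $e_j$ and $f_j$ that shift the degree by $\delta_j$ and $-\delta_j$ satisfy
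\begin{equation}\label{Krel}
e_jK_{j-1}=qK_{j-1}e_j,\quad K_je_j=qe_jK_j,\quad K_{j-1}f_j=qf_jK_{j-1},\quad f_jK_j=qK_jf_j,
\end{equation}
and commute with the other $K_i$. Call $(g,h)$ a \emph{Serre pair} if
\begin{equation}\label{serre}
hg^2-(1+q)ghg+qg^2h=0,\qquad h^2g-(1+q)hgh+qgh^2=0.
\end{equation}
A \emph{module} is a weighted space with such operators $e_j,f_j$ for which $(e_j,e_{j+1})$ and $(f_{j+1},f_j)$ are Serre pairs, $[e_i,e_j]=[f_i,f_j]=0$ for $|i-j|>1$, and
\begin{equation}\label{ef}
[e_i,f_j]=\delta_{ij}(1-q)(K_{j-1}-K_j).
\end{equation}

\begin{rem}
Let $v^2=q$, and let $E_j,F_j,L_j$ be the Drinfeld-Jimbo generators, with $L_jE_j=vE_jL_j$ and $L_{j-1}E_j=v^{-1}E_jL_{j-1}$. Then $e_j=(v^{-1}-v)E_jL_{j-1}$, $f_j=(v^{-1}-v)F_jL_j$ and $K_j=L_j^2$ satisfy our relations. So the examples include all irreducible representations generated by a weight vector killed by the $F_j$, provided its weight is eventually constant in both directions.
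\end{rem}

\begin{lem}\label{sum}
Let $(g,h)$ and $(g',h')$ be Serre pairs with $gg'=qg'g$, $hh'=qh'h$, $h'g=qgh'$ and $hg'=g'h$. Then $(g+g',h+h')$ is a Serre pair.
\end{lem}
\begin{proof}
With $c=[h,g]$, relations \eqref{serre} read $cg=qgc$ and $hc=qch$. Put $c'=[h',g']$ and $C=[h+h',g+g']=c+c'+(q-1)gh'$. The hypotheses give
\[
Cg-qgC=(1-q)gc'=-(Cg'-qg'C),\qquad hC-qCh=(q-1)ch'=-(h'C-qCh').\qedhere
\]
\end{proof}

It follows that a tensor product of modules is a module. Degrees add, the $t_j$ multiply, and the generators are
\begin{equation}\label{coprod}
e_j\otimes1+K_{j-1}\otimes e_j,\qquad 1\otimes f_j+f_j\otimes K_j.
\end{equation}
Here \eqref{ef} holds because $K_{i-1}\otimes e_i$ always commutes with $f_j\otimes K_j$.

The basic example $\PP$ has a basis of partitions $\lambda$. For $j\le0$ we set $d_j=t_j=0$ and $e_j=f_j=0$. For $j\ge1$ we set $d_j=\lambda_j$, $t_j=1$ and
\[
e_j|\lambda\rangle=(1-q^{\lambda_{j-1}-\lambda_j})|\lambda+\delta_j\rangle,\qquad f_j|\lambda\rangle=(1-q^{\lambda_j-\lambda_{j+1}})|\lambda-\delta_j\rangle,
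\]
where $q^{\lambda_0}:=0$. The relations are checked directly.

\subsection{$q$-exponentials.} The variables $x,y,u$ and the parameters $a_j,b_j$ are indeterminates. An \emph{operator} is a formal sum $\sum_{k\ge0}A_k$, where $A_k$ maps $M$ linearly to homogeneous polynomials of order $k$ in the indeterminates with coefficients in $M$. A sequence of operators converges if each $A_k$ stabilizes on each vector. Limits commute with products and with inverses of operators whose constant term is $1$.

We use the $q$-binomial theorem and Sch\"utzenberger's identity:
\begin{equation}\label{qexp}
\Psi_g(\alpha,\beta):=\frac{\vp(\alpha g)}{\vp(\beta g)}=\sum_{l\ge0}\beta^l(\alpha/\beta;q)_l\frac{g^l}{(q;q)_l},\qquad
\vp(U)\vp(V)=\vp(U+V)\quad\text{if }UV=qVU.
\end{equation}

\section{Deformed Yang-Baxter equations in a module}\label{YBsect}

We need two lemmas. The first is a form of the standard reordering formula in $U_q(\mathfrak{sl}_2)$. The second belongs to a known circle of identities, see Faddeev-Volkov \cite{FV93}, Volkov \cite{Vol97} and Kuroki \cite{Kur08}. We prove both in our conventions.

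\begin{lem}\label{gauss}
Suppose that $eK=qKe$, $K'e=qeK'$, $Kf=qfK$, $fK'=qK'f$ and $[e,f]=(1-q)(K-K')$. Then
\[
\vp(\beta f)\vp(\alpha\beta K')\vp(\alpha e)=\vp(\alpha e)\vp(\alpha\beta K)\vp(\beta f).
\]
\end{lem}
\begin{proof}
We have $[f,e^k]=(1-q^k)(e^{k-1}K'-Ke^{k-1})$. Since $\vp(z)-\vp(qz)=-z\vp(qz)$, this gives
\[
[f,\vp(\alpha e)]=-\alpha\vp(q\alpha e)K'+\alpha K\vp(q\alpha e)=-\alpha K'\vp(\alpha e)+\alpha\vp(\alpha e)K.
\]
Thus $(f+\alpha K')\vp(\alpha e)=\vp(\alpha e)(f+\alpha K)$, and so $\vp(\beta f+\alpha\beta K')\vp(\alpha e)=\vp(\alpha e)\vp(\alpha\beta K+\beta f)$. Now apply \eqref{qexp}.
\end{proof}

\begin{lem}\label{braid}
For a Serre pair $(g,h)$ we have
\[
\Psi_g(\beta,\gamma)\Psi_h(\alpha,\gamma)\Psi_g(\alpha,\beta)=\Psi_h(\alpha,\beta)\Psi_g(\alpha,\gamma)\Psi_h(\beta,\gamma).
\]
\end{lem}
\begin{proof}
Let $c=[h,g]/(1-q)$. Lemma \ref{gauss} with $(e,f,K,K')=(g,h,0,c)$ gives
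\[
\vp(\beta h)^{-1}\vp(\alpha g)\vp(\beta h)\vp(\alpha g)^{-1}=\vp(\alpha\beta c).
\]
The symmetry of this expression in $\alpha,\beta$ says that the elements $G(\alpha)=\vp(\alpha h)\vp(\alpha g)$ commute with each other. Put $Z=G(\alpha)G(\gamma)^{-1}$. The two sides of the claim are $\vp(\beta g)Z\vp(\beta g)^{-1}$ and $\vp(\beta h)^{-1}Z\vp(\beta h)$. They agree because $G(\beta)$ commutes with $Z$.
\end{proof}

Fix a module and an interval of columns $p\le j\le p'$. Give column $j$ two labels $\alpha_j,\beta_j$, which are scalar multiples of indeterminates. To the moves $\alpha_{j-1}\leftrightarrow\alpha_j$ and $\beta_{j-1}\leftrightarrow\beta_j$ we attach, respectively,
\begin{equation}\label{RS}
\begin{aligned}
R_j&=\Psi_{e_j+\beta_{j-1}K_{j-1}}(\alpha_{j-1},\alpha_j)=\vp(\alpha_j\beta_{j-1}K_{j-1})^{-1}\,\Psi_{e_j}(\alpha_{j-1},\alpha_j)\,\vp(\alpha_{j-1}\beta_{j-1}K_{j-1}),\\
S_j&=\Psi_{f_j+\alpha_jK_j}(\beta_j,\beta_{j-1})=\vp(\alpha_j\beta_{j-1}K_j)^{-1}\,\Psi_{f_j}(\beta_j,\beta_{j-1})\,\vp(\alpha_j\beta_jK_j).
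\end{aligned}
\end{equation}
The labels are always read just before the move. The factorizations follow from \eqref{Krel} and \eqref{qexp}.

\begin{theo}\label{YB}
The composition of the operators \eqref{RS} along a sequence of moves depends only on the initial labels and on the resulting pair of permutations.
\end{theo}
\begin{proof}
We check the Coxeter relations of a product of two symmetric groups. Repeating a move gives the inverse operator. Moves of the same kind with indices differing by more than $1$ commute. By Lemma \ref{sum}, both $(e_j+\beta_{j-1}K_{j-1},\,e_{j+1}+\beta_jK_j)$ and $(f_{j+1}+\alpha_{j+1}K_{j+1},\,f_j+\alpha_jK_j)$ are Serre pairs. So Lemma \ref{braid} gives the braid relations.

It remains to exchange $R_i$ and $S_j$. If $i\notin\{j,j+1\}$, neither move changes the labels used by the other, and $e_i,K_{i-1}$ commute with $f_j,K_j$.

Let $i=j+1$, with $(\alpha_j,\alpha_{j+1})=(a,x)$ and $(\beta_{j-1},\beta_j)=(y,b)$. In either order the two middle factors in \eqref{RS} cancel. Since $[e_{j+1},f_j]=0$, both compositions equal
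\[
\vp(xyK_j)^{-1}\,\Psi_{e_{j+1}}(a,x)\,\Psi_{f_j}(b,y)\,\vp(abK_j).
\]

Let $i=j$, with $(\alpha_{j-1},\alpha_j)=(a,x)$ and $(\beta_{j-1},\beta_j)=(y,b)$. Write $e,f,K,K'$ for $e_j,f_j,K_{j-1},K_j$. By Lemma \ref{gauss},
\[
\Phi(\alpha,\beta):=\vp(\beta f+\alpha\beta K')\vp(\alpha e)=\vp(\alpha e+\alpha\beta K)\vp(\beta f).
\]
The two compositions are
\begin{gather*}
\vp(bf+abK')\,\big[\vp(yf+ayK')^{-1}\vp(ae+ayK)\big]\,\vp(xe+xyK)^{-1},\\
\vp(ae+abK)\,\big[\vp(xe+xbK)^{-1}\vp(bf+xbK')\big]\,\vp(yf+xyK')^{-1}.
\end{gather*}
The brackets equal $\vp(ae)\vp(yf)^{-1}$ and $\vp(bf)\vp(xe)^{-1}$. Hence both compositions equal $\Phi(a,b)\Phi(x,y)^{-1}$.
\end{proof}

\section{Row operators}\label{rows}

\subsection{The operators $\C$ and $\B$.} For degrees $d$, $l$ and $d'=d+l$ put
\begin{gather*}
p_l(x\mid a)=\prod_jx^{l_j}(a_j/x;q)_{l_j},\qquad \cc_d(a,b)=\prod_j(t_ja_jb_j;q)_{d_j-d_{j+1}},\\
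w_{d'/d}(x\mid a,b)=p_l(x\mid a)\prod_j(t_jb_jx;q)_{d_j-d'_{j+1}}.
\end{gather*}
Let $e^{(l)}$ be the product of the operators $e_j^{l_j}/(q;q)_{l_j}$ with $j$ increasing from left to right. Let $f^{(l)}$ be the product of the $f_j^{l_j}/(q;q)_{l_j}$ in the opposite order. The \emph{row operators} are defined by their blocks
\begin{equation}\label{defCB}
\C(x\mid a,b)\big|_{M_d\to M_{d'}}=\frac{w_{d'/d}(x\mid a,b)}{\cc_d(\tau a,b)}\,e^{(l)},\qquad
\B(y\mid a,b)\big|_{M_{d'}\to M_d}=\frac{w_{d'/d}(y\mid b,a)}{\cc_{d'}(a,b)}\,f^{(l)},
\end{equation}
all other blocks being zero.

To relate them to Section \ref{YBsect}, set
\begin{equation}\label{norm}
\bar R_j=\frac{\vp(t_{j-1}\alpha_j\beta_{j-1})}{\vp(t_{j-1}\alpha_{j-1}\beta_{j-1})}R_j,\qquad
\bar S_j=\frac{\vp(t_j\alpha_j\beta_{j-1})}{\vp(t_j\alpha_j\beta_j)}S_j.
\end{equation}
On a given $M_{\le k}$ these operators are the identity when $|j|$ is large, whatever the labels are. Their terms of order $s$ in the indeterminates raise $|d|$ by at most $s$. So the products below converge as $p\to-\infty$, $p'\to\infty$, and altering a bounded number of factors with indices at the ends of the interval does not affect the limit. Since $\vp(zK_j)/\vp(zt_j)$ acts on $M_d$ as $1/(zt_j;q)_{d_j-d_{j+1}}$, formulas \eqref{qexp} and \eqref{RS} give
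\begin{equation}\label{product}
\begin{aligned}
\C(x\mid a,b)&=\lim\bar R_{p+1}\cdots\bar R_{p'},&&\text{where $\bar R_j$ has }(\alpha_{j-1},\alpha_j,\beta_{j-1})=(a_j,x,b_{j-1}),\\
\B(y\mid a,b)&=\lim\bar S_{p'}\cdots\bar S_{p+1},&&\text{where $\bar S_j$ has }(\beta_{j-1},\beta_j,\alpha_j)=(y,b_j,a_j).
\end{aligned}
\end{equation}
Thus $\C$ carries the label $x$ from right to left, and $\B$ carries $y$ from left to right.

\subsection{Exchange relations.}

\begin{prop}\label{exchange}
In every module,
\begin{align}
\C(x\mid a,b)\,\C(x'\mid\tau a,b)&=\C(x'\mid a,b)\,\C(x\mid\tau a,b),\label{CC}\\
\B(y'\mid a,\tau b)\,\B(y\mid a,b)&=\B(y\mid a,\tau b)\,\B(y'\mid a,b),\label{BB}\\
\B(y\mid a,b)\,\C(x\mid a,b)&=\Pi(x,y\mid a,b)\,\C(x\mid a,\tau b)\,\B(y\mid\tau a,b).\label{BC}
\end{align}
\end{prop}
\begin{proof}
For \eqref{CC}, start from $\alpha=(a_{p+2},\dots,a_{p'},x',x)$ and $\beta_j=b_j$. Carry $x'$ to column $p$, and then $x$ to column $p+1$. Alternatively, swap $x'$ and $x$, carry them to the left in the other order, and swap them again. The two routes give the same permutation. The scalar in $\bar R_j$ is the ratio of the values of $\prod_{p\le i\le k\le p'}\vp(t_k\alpha_i\beta_k)$ after and before the move, so the scalars along the two routes have equal products. Theorem \ref{YB} and \eqref{product} now give \eqref{CC}. Note that this uses only the relations among the $e_j$.

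Relation \eqref{BB} follows in the same way from $\beta=(y',y,b_{p+2},\dots,b_{p'})$ and $\alpha_j=a_j$. Here the scalars are ratios of values of $\prod_{p\le k\le i\le p'}\vp(t_k\alpha_k\beta_i)$.

For \eqref{BC}, start from $\alpha=(a_{p+1},\dots,a_{p'},x)$ and $\beta=(y,b_{p+1},\dots,b_{p'})$. Carrying first $x$ and then $y$ across the interval gives the left-hand side in the limit. The other order gives the product of operators on the right. To pass from one order to the other we exchange each $\bar R_i$ with each $\bar S_j$ once. For $i\ne j$ the product of the two scalars in \eqref{norm} does not change. For $i=j$ the labels of the two columns are $(a_j,x)$ and $(y,b_j)$, and the exchange produces the factor
\[
\frac{\vp(t_{j-1}xy)\,\vp(t_ja_jy)}{\vp(t_{j-1}a_jy)\,\vp(t_ja_jb_j)}\cdot\frac{\vp(t_jxb_j)\,\vp(t_{j-1}a_jb_j)}{\vp(t_jxy)\,\vp(t_{j-1}xb_j)}=\frac{H_{t_j}(x,y;a_j,b_j)}{H_{t_{j-1}}(x,y;a_j,b_j)}.\qedhere
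\]
\end{proof}

\subsection{The Hall-Littlewood operator.} Define $\T(u\mid a,b)=\B(qu\mid a,\tau^{-1}b)\,\B(u\mid a,\tau^{-1}b)^{-1}$. To describe it explicitly, put
\[
\Theta_j(X)=\frac{(b_{j-1}-u)Xf_j+(qu-b_{j-1})f_jX}{1-q}.
\]
For a finite set $J\subset\Z$, let $f_J$ be the product of the commuting elements $\Theta_k\Theta_{k-1}\cdots\Theta_{i+1}(-f_i)$ over the maximal intervals $[i,k]$ of $J$.

\begin{prop}\label{HL}
We have
\begin{equation}\label{Tformula}
\T(u\mid a,b)=\sum_Jf_J\prod_{j\in\Z}\frac{v_j(J)}{1-t_ja_ju},\qquad
v_j(J)=\begin{cases}1,&j\in J,\\ u(1-a_jb_jK_j),&j\notin J,\ j+1\in J,\\ 1-ua_jK_j,&j,j+1\notin J.\end{cases}
\end{equation}
The operators $\T(u\mid a,b)$ with different $u$ commute, and
\begin{equation}\label{TC}
\begin{gathered}
\T(u\mid a,b)\,\C(x\mid a,b)=\Pi'(x,u\mid a)\,\C(x\mid a,b)\,\T(u\mid\tau a,b),\\
\Pi'(x,u\mid a)=\prod_j\frac{(1-t_jux)(1-t_{j-1}ua_j)}{(1-t_{j-1}ux)(1-t_jua_j)}.
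\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Replace $b$ by $\tau^{-1}b$ in \eqref{BC} and compare $y=qu$ with $y=u$. This gives \eqref{TC}. By \eqref{BB}, conjugation by $\B(y\mid a,\tau^{-1}b)$ takes $\T(u\mid a,\tau^{-1}b)$ to $\T(u\mid a,b)$ for every $y$. Comparing $y=qu'$ with $y=u'$ gives the commutativity.

For \eqref{Tformula}, put $g_k=f_k+a_kK_k$. By \eqref{product}, $\T$ is the limit of $P_{p'}/\prod_{p<j\le p'}(1-t_ja_ju)$, where $P_p=1$ and
\[
P_k=(1-ug_k)\,\Psi_{g_k}(b_{k-1},u)\,P_{k-1}\,\Psi_{g_k}(b_{k-1},u)^{-1}.
\]
Assume by induction that $P_{k-1}$ is a combination of words in $g_{p+1},\dots,g_{k-1}$ without repeated letters. Let $\ell$ and $r$ be left and right multiplication by $g_k$. Since $(g_k,g_{k-1})$ is a Serre pair and $g_k$ commutes with the earlier letters, $(r-\ell)(r-q\ell)P_{k-1}=0$. The series $(1-u\ell)\Psi_\ell(b_{k-1},u)/\Psi_r(b_{k-1},u)$ equals $1-u\ell$ at $r=\ell$, and $1-b_{k-1}\ell$ at $r=q\ell$. So it may be replaced by the linear function with these values:
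\[
P_k=P_{k-1}+\frac{(b_{k-1}-u)P_{k-1}g_k+(qu-b_{k-1})g_kP_{k-1}}{1-q}.
\]
This continues the induction. As $K_k$ commutes with $P_{k-1}$, we get $P_k=(1-ua_kK_k)P_{k-1}+Q_k$ with $Q_k=\Theta_k(P_{k-1})$. Next, $\Theta_k(1)=-uf_k$ and $\Theta_k(K_{k-1})=-b_{k-1}f_kK_{k-1}$, so
\[
Q_k=-uf_k(1-a_{k-1}b_{k-1}K_{k-1})P_{k-2}+\Theta_k(Q_{k-1}).
\]
Expanding these two recursions and passing to the limit gives \eqref{Tformula}.
\end{proof}

\subsection{A converse.}

\begin{theo}\label{converse}
Let $M$ be a weighted space. For each degree $l$ let $E_l$ and $F_l$ be arbitrary linear maps of $M$ that shift the degree by $l$ and $-l$, with $E_0=F_0=1$. Define $\C$ and $\B$ by \eqref{defCB}, with $E_l,F_l$ in place of $e^{(l)},f^{(l)}$. Then \eqref{CC}--\eqref{BC} hold if and only if $e_j=(1-q)E_{\delta_j}$ and $f_j=(1-q)F_{\delta_j}$ make $M$ a module, and $E_l=e^{(l)}$, $F_l=f^{(l)}$ for all $l$.
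\end{theo}
\begin{proof}
One direction is Proposition \ref{exchange}. For the other, \eqref{CC} at $b=0$ says that for each $l$ the sum
\begin{equation}\label{symm}
\sum_{l'+l''=l}p_{l'}(x\mid a)\,p_{l''}(x'\mid\tau a)\,E_{l'}E_{l''}
\end{equation}
is symmetric in $x,x'$. For $l=2\delta_j$ this gives $(1+q)E_l=E_{\delta_j}^2$. For $l=\delta_i+\delta_j$ with $i<j$ it gives
\[
(a_{i+1}+a_{j+1}-a_i-a_j)E_l+(a_i-a_{j+1})E_{\delta_i}E_{\delta_j}+(a_j-a_{i+1})E_{\delta_j}E_{\delta_i}=0.
\]
The coefficient of $a_i$ shows that $E_l=E_{\delta_i}E_{\delta_j}$, and what remains is $(a_{i+1}-a_j)[e_i,e_j]=0$. At $a=0$, the coefficient of $x^2x'$ shows that $\sum_{|l|=1}E_l$ commutes with $\sum_{|l|=2}E_l$. The components of this relation of degrees $2\delta_j+\delta_{j+1}$ and $\delta_j+2\delta_{j+1}$ are \eqref{serre} for $(e_j,e_{j+1})$.

So the $e_j$ satisfy all the required relations among themselves. By the proof of \eqref{CC}, the family $e^{(l)}$ also makes \eqref{symm} symmetric. In the antisymmetrization of \eqref{symm}, the coefficient of $E_l$ is $h(x)-h(x')$, where $h(x)=p_l(x\mid a)-p_l(x\mid\tau a)$. The coefficient of $x^{|l|-1}$ in $h$ is $\sum_j\frac{1-q^{l_j}}{1-q}(a_{j+1}-a_j)\ne0$. Hence for $|l|\ge2$ the map $E_l$ is determined by those of smaller degree, and $E_l=e^{(l)}$ by induction. The same argument with reversed products, applied to \eqref{BB} at $a=0$, treats the $F_l$.

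Finally, put $x=y=0$. Up to terms of order at least two in $a$ or in $b$,
\begin{gather*}
\C=1+\sum_j\frac{-a_je_j+a_{j+1}b_j(t_j-K_j)}{1-q},\qquad \B=1+\sum_j\frac{-b_jf_j+a_jb_j(t_j-K_j)}{1-q},\\
\Pi=1+\sum_j\frac{a_jb_j(t_j-t_{j-1})}{1-q}.
\end{gather*}
The coefficient of $a_ib_j$ in \eqref{BC} is then exactly \eqref{ef}.
\end{proof}

\section{Symmetric functions and Cauchy identities}\label{functions}

Fix a module with a homogeneous basis $\{|\lambda\rangle\}$ and dual basis $\{\langle\lambda|\}$. Define
\begin{align*}
\F_{\lambda/\mu}(x_1,\dots,x_n\mid a,b)&=\langle\lambda|\,\C(x_1\mid a,b)\,\C(x_2\mid\tau a,b)\cdots\C(x_n\mid\tau^{n-1}a,b)\,|\mu\rangle,\\
\F^*_{\lambda/\mu}(y_1,\dots,y_m\mid a,b)&=\langle\mu|\,\B(y_m\mid a,\tau^{m-1}b)\cdots\B(y_2\mid a,\tau b)\,\B(y_1\mid a,b)\,|\lambda\rangle,\\
{\sf F}^*_{\lambda/\mu}(u_1,\dots,u_m\mid a,b)&=\langle\mu|\,\T(u_m\mid a,b)\cdots\T(u_1\mid a,b)\,|\lambda\rangle.
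\end{align*}
Inserting the basis between the factors gives branching rules with finitely many terms. By \eqref{defCB} and \eqref{Tformula}, all three functions are therefore rational.

\begin{theo}\label{main}
For every module, $\F_{\lambda/\mu}$, $\F^*_{\lambda/\mu}$ and ${\sf F}^*_{\lambda/\mu}$ are symmetric in their variables. They satisfy the skew Cauchy identity \eqref{cauchy} and the dual skew Cauchy identity
\[
\sum_\lambda{\sf F}^*_{\lambda/\nu}(u\mid a,b)\,\F_{\lambda/\mu}(x\mid a,b)
=\prod_{i=1}^n\prod_{k=1}^m\Pi'(x_i,u_k\mid\tau^{i-1}a)\sum_\lambda\F_{\nu/\lambda}(x\mid a,b)\,{\sf F}^*_{\mu/\lambda}(u\mid\tau^na,b).
\]
\end{theo}
\begin{proof}
Symmetry follows from \eqref{CC}, \eqref{BB} and Proposition \ref{HL}. The left-hand side of \eqref{cauchy} is $\langle\nu|\B\cdots\B\,\C\cdots\C|\mu\rangle$. Move the operators $\B$ to the right by \eqref{BC}, starting with the one that contains $y_1$. When $y_k$ meets $x_i$, both operators have parameters $(\tau^{i-1}a,\tau^{k-1}b)$, and we arrive at the right-hand side. The dual identity follows in the same way from \eqref{TC}.
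\end{proof}

\begin{rem}\label{match}
Take $M=\PP$, $a_j=s_j\xi_j$ and $b_j=s_j/\xi_j$. Then \eqref{defCB} is a product of $q$-Hahn weights, and the function $\F^{\sf s}_{\lambda/\mu}$ of \cite{BK21} equals $\prod_{j\ge1}b_{j-1}^{\lambda_j-\mu_j}\cdot\F_{\lambda/\mu}$. In \eqref{Tformula}, a column $j$ with $j,j+1\in J$ contributes $b_jq^{\lambda_j-\lambda_{j+1}}-u$ to $f_J$. So we recover the higher spin six vertex weights, and the function $\widetilde{\sf F}^{{\sf s}*}_{\lambda'/\mu'}$ of \cite{BK21} equals $\prod_{j\ge1}b_{j-1}^{\mu_j-\lambda_j}\cdot{\sf F}^*_{\lambda/\mu}$. By homogeneity, the coefficient of a monomial in $x,a$ in either identity is a polynomial in $y,u,b$, so these may be specialized. The case $b_j=1$ of \eqref{cauchy} is the identity in \cite[Theorem 6.1]{BK21}.
\end{rem}

\section{A Cauchy identity over plane partitions}\label{planesect}

\subsection{The module.} Let $t$ be transcendental over $\mathbb Q(q)$. Put $t_j=t$ for $j\le0$ and $t_j=1$ for $j\ge1$. A plane partition is a finitely supported array $\pi=(\pi_{i,k})_{i,k\ge1}$ of nonnegative integers, weakly decreasing in both indices. The cell $(i,k)$ lies on the diagonal $j=i-k+1$. For $j\in\Z$ and $k\ge1$ set
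\[
\pi^j_k=\pi_{j+k-1,k},\quad z_{j,k}=q^{\pi^j_k-k}\quad\text{if }j+k\ge2;\qquad\qquad
\pi^j_k=0,\quad z_{j,k}=tq^{-k}\quad\text{if }j+k\le1.
\]
The degree of $\pi$ is given by $d_j(\pi)=\sum_k\pi^j_k$. Let $e_j$ add and $f_j$ remove a box on diagonal $j$, in all ways that produce a plane partition. For a box in column $k$ the coefficients are, respectively,
\begin{equation}\label{AB}
A_{j,k}(\pi)=\frac{\prod_s(1-z_{j-1,s}/z_{j,k})}{\prod_{s\ne k}(1-z_{j,s}/z_{j,k})},\qquad
B_{j,k}(\pi)=\frac{\prod_s(1-z_{j,k}/z_{j+1,s})}{\prod_{s\ne k}(1-z_{j,k}/z_{j,s})}.
\end{equation}
Throughout this section the column indices $k,s$ in products run from $1$ to $L$, where $L$ is at least the number of columns of each plane partition involved. The coefficients \eqref{AB} do not depend on $L$. They are Gelfand-Tsetlin formulas \cite{Jim86,GKLO05}; for plane partition modules see also \cite{FJMM12}. Since our normalization is different, we verify the relations.

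With $z^0_{j,k}=z_{j,k}(\varnothing)$, define
\[
N_\pi=\prod_{j\in\Z}\prod_{k,s}\frac{(qz^0_{j,k}/z^0_{j+1,s};q)_{\pi^j_k-\pi^{j+1}_s}}{(qz^0_{j,k}/z^0_{j,s};q)_{\pi^j_k-\pi^j_s}},\qquad
\psi_\pi(a,b)=\frac{N_\pi}{\cc_{d(\pi)}(a,b)}.
\]
A symbol without $t$ has base $q^{1+s-k}$, and its length is nonnegative for $s\ge k$ and nonpositive for $s<k$. So every symbol is finite and nonzero. If $\pi^+$ is obtained by increasing $\pi^j_k$ by one, then comparing the symbols gives
\begin{equation}\label{adjoint}
N_{\pi^+}A_{j,k}(\pi)=N_\pi B_{j,k}(\pi^+).
\end{equation}
Here $A_{j,k}(\pi)\ne0$, also at $t=0$: by interlacing, $z_{j-1,s}=z_{j,k}$ forces $s=k$, and then the box cannot be added. In particular $N_\pi$ is independent of $L$.

\begin{prop}
The operators \eqref{AB} define a module.
\end{prop}
\begin{proof}
\emph{Off-diagonal entries of \eqref{ef}.} Suppose that adding one box and removing another turns $\pi$ into a plane partition $\pi'$. Both orders are allowed, since $\pi\cup\pi'$ and $\pi\cap\pi'$ are plane partitions. Let $z$ be the variable raised by $e_i$, and $z'$ the one lowered by $f_j$. The coefficients interact only for $j=i-1$ and $j=i$. In both orders the interaction is the factor $(1-z'/z)(1-z'/(qz))$, which is in the numerator for $j=i-1$ and in the denominator for $j=i$.

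\emph{Diagonal entries of \eqref{ef}.} Take $L\ge2-j$ larger than the number of columns of $\pi$, and consider
\[
h(w)=\prod_s\frac{(1-w/z_{j+1,s})(1-qz_{j-1,s}/w)}{(1-w/z_{j,s})(1-qz_{j,s}/w)}.
\]
The values $h(0)$ and $h(\infty)$ are the eigenvalues of $K_{j-1}$ and $K_j$. The factors containing $t$ multiply to $-tq^{j-1}/w$ for $j\le0$, and to $1-t/w$ for $j=1$. They give no poles at finite nonzero $w$.

Let $(i,k)$ be a cell on diagonal $j$. If a box cannot be added there, then $\pi_{i-1,k}=\pi_{i,k}$ or $\pi_{i,k-1}=\pi_{i,k}$. Each equality gives a zero of the numerator at $w=qz_{j,k}$. The denominator has a double zero there only if $\pi_{i-1,k-1}=\pi_{i,k}$, which forces both equalities. So $h$ is regular at this point. In the same way, using the cells $(i+1,k)$, $(i,k+1)$ and $(i+1,k+1)$, we see that $h$ is regular at $z_{j,k}$ if a box cannot be removed.

The remaining poles are simple. The residue of $h(w)\,dw/w$ is $A_{j,k}(\pi)B_{j,k}(\pi^+)/(1-q)$ at $qz_{j,k}$, and $-B_{j,k}(\pi)A_{j,k}(\pi^-)/(1-q)$ at $z_{j,k}$, where $\pi^\pm$ is $\pi$ with the box added or removed. These residues sum to $h(\infty)-h(0)$, which is \eqref{ef}.

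\emph{Serre relations.} Consider a transition between two plane partitions that differ only on diagonals $j$ and $j+1$. We may sum \eqref{AB} over all orders of adding the boxes, including those that leave the set of plane partitions. Indeed, consecutive entries of either diagonal are separated by an entry of an unchanged diagonal, so no denominator vanishes. A step that breaks an inequality $\pi_{i,k}\le\pi_{i-1,k}$ has coefficient zero, and so does a step that restores a broken inequality $\pi_{i,k}\le\pi_{i,k-1}$.

For the first relation in \eqref{serre}, let $e_j$ raise $z'$ and then a different variable $z$, and let $e_{j+1}$ raise $y$. Up to a factor symmetric in $z,z'$, the three positions of $e_{j+1}$ contribute
\[
\frac{(1-\frac{qz}y)(1-\frac{qz'}y)-(1+q)(1-\frac zy)(1-\frac{qz'}y)+q(1-\frac zy)(1-\frac{z'}y)}{(1-z/z')(1-qz'/z)}=\frac{(1-q)zz'}{y(z'-z)}.
\]
This cancels with the opposite order of $z,z'$. If the same variable $z$ is raised twice, we get the factor $(1-q^2z/y)-(1+q)(1-qz/y)+q(1-z/y)=0$.

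For the second relation, let $e_j$ raise $z$, and let $e_{j+1}$ raise $y'$ and then $y$. The three positions of $e_j$ give
\[
(1-\tfrac{qz}y)(1-\tfrac{qz}{y'})-(1+q)(1-\tfrac{qz}y)(1-\tfrac z{y'})+q(1-\tfrac zy)(1-\tfrac z{y'})=(1-q)z\big(\tfrac1{y'}-\tfrac qy\big).
\]
If the same variable is raised twice, then $y=qy'$ and this vanishes. Otherwise we divide by $(1-y/y')(1-qy'/y)$ and obtain $(1-q)z/(y'-y)$, which is antisymmetric.

For $|i-j|>1$ the operators $e_i$ and $e_j$ do not affect each other, so they commute. By \eqref{adjoint}, $f_j$ is adjoint to $e_j$ for the diagonal form with entries $N_\pi$. This gives the relations among the $f_j$.
\end{proof}

\subsection{Branching rule and Cauchy identity.} Write $\pi\succ\rho$ if $\pi_{i,k}\ge\rho_{i,k}\ge\pi_{i+1,k}$ for all $i,k$, and put $\F_\pi=\F_{\pi/\varnothing}$.

\begin{theo}\label{plane}
In one variable, $\F_{\pi/\rho}$ vanishes unless $\pi\succ\rho$, and then
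\begin{equation}\label{branch}
\F_{\pi/\rho}(x\mid a,b)=\frac{w_{d(\pi)/d(\rho)}(x\mid a,b)}{\cc_{d(\rho)}(\tau a,b)}\prod_{j\in\Z}\prod_{k,s}
\frac{\big(qz_{j-1,s}(\rho)/z_{j,k}(\pi);q\big)_{\pi^j_k-\rho^j_k}}{\big(qz_{j,s}(\pi)/z_{j,k}(\pi);q\big)_{\pi^j_k-\rho^j_k}}.
\end{equation}
In $m$ variables,
\begin{equation}\label{selfdual}
\F^*_{\pi/\rho}(y\mid a,b)=\frac{\psi_\pi(a,b)}{\psi_\rho(a,\tau^mb)}\,\F_{\pi/\rho}(y\mid b,a).
\end{equation}
Identity \eqref{tcauchy} holds, with the sum over plane partitions with at most $\min(n,m)$ rows. At $t=0$ only the terms with at most one column survive, and they are the terms of the Cauchy identity for $\PP$.
\end{theo}
\begin{proof}
The operator $e^{(l)}$ updates the diagonals one at a time, in decreasing order of $j$. For $\rho\subset\pi$, the arrays between the updates are all plane partitions exactly when $\pi\succ\rho$. During the update of diagonal $j$ its neighbors are fixed, so the boxes can be added in any order.

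Write $z_k=z_{j,k}(\rho)$ and $y_k=z_{j,k}(\pi)=q^{n_k}z_k$, and let $n=\sum_kn_k$. The numerators in \eqref{AB} multiply to the numerator in \eqref{branch}, whatever the order. We claim that the reciprocals of the denominators, summed over the orders, give $(q;q)_n\Gamma$, where $\Gamma=\prod_{k,s}(qy_s/y_k;q)_{n_k}^{-1}$. Lowering $n_k$ by one multiplies $\Gamma$ by
\[
\prod_{s\ne k}(1-qy_s/y_k)\cdot\frac{\prod_s(1-y_k/z_s)}{\prod_{s\ne k}(1-y_k/y_s)}.
\]
The first product is the denominator of a last step made in column $k$. So the claim follows by induction on $n$ from
\[
\sum_k\frac{\prod_s(1-y_k/z_s)}{\prod_{s\ne k}(1-y_k/y_s)}=1-q^n,
\]
which is the residue theorem for $\prod_s\frac{1-w/z_s}{1-w/y_s}\frac{dw}w$. This proves \eqref{branch}.

By \eqref{adjoint}, $\langle\rho|f^{(l)}|\pi\rangle=(N_\pi/N_\rho)\langle\pi|e^{(l)}|\rho\rangle$. With \eqref{defCB} this gives \eqref{selfdual} for $m=1$, and for general $m$ the prefactors telescope. Only $j=1$ contributes to \eqref{kernel}, so \eqref{tcauchy} is \eqref{cauchy} with $\mu=\nu=\varnothing$. Each step $\pi\succ\rho$ adds at most one row.

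In $A_{j,k}$ the denominator factors containing $t$ cancel, so $\F_\pi$ is regular at $t=0$. In $B_{j,k}$ the factors containing $t$ are absent for $j\ge1$. For $j\le0$ they reduce to $(1-q^{1-j}z_{j,k}/t)^{-1}$, which vanishes at $t=0$. By \eqref{adjoint}, $N_\pi$ is regular at $t=0$, and vanishes there if $\pi_{1,2}>0$. For a single column we may take $L=1$, and at $t=0$ the coefficients \eqref{AB} become those of $\PP$.
\end{proof}

\begin{rem}
For $n=m=1$, identity \eqref{tcauchy} extends the $q$-Gauss sum to a sum over all partitions, viewed as one-row plane partitions. For instance, at $a=b=0$ the rows $(2)$ and $(1,1)$ give the coefficient of $x^2y^2$:
\[
\frac{(1-t)(1-t/q)}{(q;q)_2}+\frac{t(1-t)}{q(1-q)}=\frac{(t;q)_2}{(q;q)_2}.
\]
\end{rem}

\section{Polynomial bases of higher rank}\label{colsect}

The module $\PP^{\otimes r}$ has a basis of tuples of partitions $\bl=(\lambda^1,\dots,\lambda^r)$. We view $\lambda^c_j-\lambda^c_{j+1}$ as the number of paths of color $c$ in column $j$. By \eqref{coprod}, $e_1$ creates paths of color $1$ only. For $j\ge2$, the operator $e_j^l/(q;q)_l$ moves $l_c$ of the $m_c$ paths of color $c$ from column $j-1$ to column $j$, where $\sum_cl_c=l$, with weight
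\[
q^{\sum_{c<c'}(m_c-l_c)l_{c'}}\prod_c\frac{(q;q)_{m_c}}{(q;q)_{l_c}(q;q)_{m_c-l_c}}.
\]
Up to the rescaling in Remark \ref{match} and the order of the colors, $\C$ is thus a row of the colored $q$-Hahn model with diagonal parameters \cite{Kor21}. We now let the colors enter in successive blocks of rows, as in \cite{BW18}; compare also the flagged LLT polynomials of \cite{BHMPS}.

Take groups of variables $X^c=(x^c_1,\dots,x^c_n)$ and $Y^c=(y^c_1,\dots,y^c_n)$ for $1\le c\le r$. Put $X^0=(a_1,\dots,a_n)$ and $Y^{r+1}=(b_1,\dots,b_n)$. We use the variables of each block as parameters of the next one, by specializing
\[
(a_1,a_2,\dots)=(X^0,X^1,\dots,X^r,0,\dots),\qquad(b_1,b_2,\dots)=(Y^{r+1},Y^r,\dots,Y^1,0,\dots).
\]
Let $\mathbf C_c$ be the product of row operators that defines $\F(X^c\mid\tau^{(c-1)n}a,b)$, acting on the tensor factors $c,\dots,r$. Let $\mathbf B_c$ be the product that defines $\F^*(Y^c\mid a,\tau^{(r-c)n}b)$ on $\PP^{\otimes r}$. Let $\mathbf p_c$ be the projection onto the states with $\lambda^c=\varnothing$. For tuples of partitions of length at most $n$, set
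\[
\F_\bl(X)=\langle\bl|\mathbf C_1\mathbf C_2\cdots\mathbf C_r|\varnothing\rangle,\qquad
\G_\bl(Y)=\langle\varnothing|\mathbf B_1\,\mathbf p_2\mathbf B_2\cdots\mathbf p_r\mathbf B_r|\bl\rangle.
\]
These are rational functions of $X$ and of $Y$, respectively, over $\mathbb K=\mathbb Q(q,a_1,\dots,a_n,b_1,\dots,b_n)$. For such a tuple $\bm$, define points $X_\bm$ and $Y_\bm$ recursively by
\[
x^c_i=q^{\mu^c_i-\mu^c_{i+1}}x^{c-1}_i,\qquad y^c_i=q^{\mu^c_i-\mu^c_{i+1}}y^{c+1}_i.
\]
Write $\bl\le\bm$ if $\lambda^1_j+\dots+\lambda^c_j\le\mu^1_j+\dots+\mu^c_j$ for all $c,j$. Write $\bl\le'\bm$ if the same holds for the sums over the colors $c,\dots,r$.

\begin{theo}\label{colored}
With all partitions of length at most $n$, the following hold.
\begin{enumerate}
\item We have the Cauchy identity
\[
\sum_\bl\F_\bl(X)\,\G_\bl(Y)=\prod_{c=1}^r\prod_{i,k=1}^n\frac{(x^c_iy^{c+1}_k;q)_\infty(a_iy^c_k;q)_\infty}{(x^c_iy^c_k;q)_\infty(a_iy^{c+1}_k;q)_\infty}.
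\]
\item $\F_\bl(X_\bm)=0$ unless $\bl\le\bm$, and $\G_\bl(Y_\bm)=0$ unless $\bl\le'\bm$.
\item Each of the families $\{\F_\bl\}$ and $\{\G_\bl\}$ is a $\mathbb K$-basis of the polynomials that are symmetric in each of the $r$ groups of variables. Moreover, $\F_\bl(X_\bl)\ne0$ and $\G_\bl(Y_\bl)\ne0$.
\end{enumerate}
\end{theo}
For $r=1$ this is contained in \cite{Kor22,Muc25}, and our proof of (3) uses a higher rank version of the auxiliary products from \cite{Kor22}.
\begin{proof}
(1) In the row with variable $x^c_i$, the parameter attached to $e_{n+1}$ is $a_{cn+i}=x^c_i$. Since $(1;q)_l=0$ for $l>0$, no path passes column $n$. So the sum equals
$\langle\varnothing|\mathbf B_1\cdots\mathbf p_r\mathbf B_r\,\mathbf C_1\cdots\mathbf C_r|\varnothing\rangle$.

On states in which some colors are absent, $\B$ acts as the row operator of the smaller tensor power. We may therefore move $\mathbf B_r$ through each $\mathbf C_c$ by \eqref{BC}, after which it fixes $|\varnothing\rangle$. This replaces $b$ by $\tau^nb$ in all the $\mathbf C_c$ and produces the factor
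\[
\prod_{i,k}\prod_{c=1}^rH_1(x^c_i,y^r_k;x^{c-1}_i,y^{r+1}_k)=\prod_{i,k}H_1(x^r_i,y^r_k;a_i,y^{r+1}_k).
\]
For $c<r$ the operator $\mathbf C_c$ preserves the number of paths of color $r$, so it commutes with $\mathbf p_r$. Also $\mathbf p_r\mathbf C_r|\varnothing\rangle=|\varnothing\rangle$. What remains is the same expression of rank $r-1$, and (1) follows by induction.

(2) Fix $c$ and $j\le n$. By \eqref{CC} we may order the row variables of $\mathbf C_c$ as $x^c_j,\dots,x^c_n,x^c_1,\dots,x^c_{j-1}$, keeping the parameters in place. The parameters attached to $e_j$ in these rows are $x^{c-1}_j,\dots,x^{c-1}_n,x^c_1,\dots,x^c_{j-1}$. Since $(q^{-k};q)_l=0$ for $l>k$, at $X=X_\bm$ the operator $\mathbf C_c$ raises $d_j$ by at most $\sum_{i\ge j}(\mu^c_i-\mu^c_{i+1})=\mu^c_j$. The colors $1,\dots,c$ are affected only by $\mathbf C_1,\dots,\mathbf C_c$, which gives the first claim.

By \eqref{BB} and the same argument, at $Y=Y_\bm$ the operator $\mathbf B_c$ lowers $d_j$ by at most $\mu^c_j$. The projections force $\mathbf B_c,\dots,\mathbf B_r$ to remove all paths of colors $c,\dots,r$. This gives the second claim.

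(3) Substitute $Y=Y_\bm$ in (1). By (2), the finite sum $\sum_{\bl\le'\bm}\G_\bl(Y_\bm)\F_\bl(X)$ is a nonzero multiple of
\[
Q_\bm(X)=\prod_{c,i,k}(x^c_iy^{c+1}_k;q)_{\mu^c_k-\mu^c_{k+1}}\Big|_{Y=Y_\bm}.
\]
At $q=1$ the $Q_\bm$ become distinct monomials in the $nr$ algebraically independent polynomials $\prod_i(1-b_kx^c_i)$. Hence they are linearly independent. Those with all $\mu^c_1\le D$ have degree at most $D$ in each variable. Their number $\binom{D+n}n^r$ is the dimension of the space of groupwise symmetric polynomials with this degree bound. So the $Q_\bm$ form a basis.

For each $\bm$, the independent polynomials $Q_\bl$ with $\bl\le'\bm$ lie in the span of the equally many functions $\F_\bl$ with $\bl\le'\bm$. The two spans therefore coincide, and the triangular transition matrix is invertible. This shows that the $\F_\bl$ are polynomials forming a basis, and that $\G_\bl(Y_\bl)\ne0$.

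Substituting $X=X_\bm$ in (1) instead gives a nonzero multiple of $\prod_{c,i,k}(x^{c-1}_iy^c_k;q)_{\mu^c_i-\mu^c_{i+1}}\big|_{X=X_\bm}$. The same argument proves the remaining assertions.
\end{proof}

\end{document}
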